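\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Forbidden sectors, nonnegative factorizations, and rational multiples\\ of Poisson binomial variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Given a sum $X$ of independent Bernoulli variables and coprime positive integers $j,k$, consider
\[ Y=\lfloor jX/k\rfloor . \]
A conjecture arising from work of Liggett, and stated by Tang and Tang, asserts that $Y$ is a sum of independent variables with values in $\{0,\ldots,j\}$. We disprove it for every $j\ge3$ and determine exactly the fractions $j/k$ for which it holds asymptotically. If $k\not\equiv1\pmod j$, then for \emph{every} $X$ of large variance, every decomposition of $Y$ into independent summands has one summand carrying a fixed proportion of the variance. If $k\equiv1\pmod j$, the conjectured decomposition exists up to one summand carrying a vanishing proportion of the variance. The obstruction comes from the zero-free sector of a polynomial with a totally nonnegative generalized Hurwitz matrix.
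\end{abstract}

\section*{Introduction}

Splitting a bounded integer-valued random variable into independent summands is the same as factoring its generating polynomial into polynomials with nonnegative coefficients. For factors of degree one or two this is a classical matter of zero location. Linear factors suffice when all zeros are real, and factors of degree at most two suffice when all zeros lie in the closed left half-plane. For higher degrees, what matters is also how the zeros can be grouped.

A random variable is called \emph{Poisson binomial}, or \emph{strongly Rayleigh}, if it is a sum of finitely many independent Bernoulli variables. By the theorem of Aissen, Edrei, Schoenberg and Whitney \cite{AESW}, its probabilities form a totally nonnegative Toeplitz matrix. In their work on multivariate central limit theorems, Ghosh, Liggett and Pemantle asked how this class behaves under multiplication by a constant, and proved the following.

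\begin{theorem}[{\cite[Section 4]{GLP}}]\label{thm:GLP}
If $X$ is Poisson binomial, then so is $\lfloor X/k\rfloor$ for every positive integer $k$.
\end{theorem}

They also observed that $\lfloor 2X/3\rfloor$ need not be Poisson binomial. Liggett found the right substitute in his last paper.

\begin{theorem}[\cite{L}; see {\cite[Theorem 4.7]{TT}}]\label{thm:L}
If $X$ is Poisson binomial, then $\lfloor 2X/3\rfloor$ is a sum of independent variables with values in $\{0,1,2\}$.
\end{theorem}

The common extension of these two results was formulated in the survey of Tang and Tang.

\begin{conjecture}[{\cite[Section 4]{TT}}]\label{conj}
If $X$ is Poisson binomial, then $\lfloor jX/k\rfloor$ is a sum of independent variables with values in $\{0,1,\ldots,j\}$.
\end{conjecture}

Both known cases rest on the interlacing of the parts of a polynomial taken modulo $j$. For $j\ge3$ there is no Hermite--Biehler theorem to turn interlacing into a factorization; see the discussion of the classes $P_j$ and $Q_j$ in \cite{TT}. What is available instead is the sector theorem of Holtz, Khrushchev and Kushel on the generalized Hurwitz matrices of Goodman and Sun \cite{GS}.

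\begin{theorem}[{\cite[Theorem 4]{HKK}}]\label{thm:HKK}
Let $c_0x^n+c_1x^{n-1}+\cdots+c_n$ be a real polynomial with $c_0>0$. If the matrix $(c_{Mv-u})_{u,v\ge1}$ is totally nonnegative, then the polynomial has no zeros in the sector $\{z\ne0:|\arg z|<\pi/M\}$.
\end{theorem}

Every factor of a polynomial inherits its forbidden sector. We use this remark to control all possible factorizations at once. The outcome depends on a congruence.

\begin{theorem}\label{thm:main}
Let $j,k$ be coprime positive integers. Let $X$ be Poisson binomial with variance $\sigma^2$, and let $Y=\lfloor jX/k\rfloor$.
\begin{itemize}
\item[(a)] Suppose that $k\not\equiv1\pmod j$. There are $c>0$ and $\sigma_0$, depending only on $j,k$, with the following property. If $\sigma\ge\sigma_0$ and $Y$ is distributed as a sum $Y_1+\cdots+Y_N$ of independent variables, then for some $t$
\[ \Var Y_t\ge c\sigma^2\qquad\text{and}\qquad \max Y_t-\min Y_t\ge 2c\sigma^2/j . \]
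\item[(b)] Suppose that $k\equiv1\pmod j$, and let $\varepsilon>0$. If $\sigma\ge\sigma_0(j,k,\varepsilon)$, then $Y$ is distributed as a sum $Z+Y_1+\cdots+Y_N$ of independent variables such that every $Y_t$ takes values in $\{0,\ldots,j\}$ and $\Var Z\le\varepsilon\sigma^2$.
\end{itemize}
\end{theorem}

Thus Conjecture~\ref{conj} fails for every $j\ge3$; one may take $k=2j-1$, the first case being $\lfloor3X/5\rfloor$. It cannot be repaired by allowing summands of any bounded range, or by restricting $X$ to binomial variables. To the best of our recollection, Liggett also experimented numerically with $\lfloor3X/4\rfloor$ and $\lfloor3X/5\rfloor$ for small binomial $X$ and met a difficulty with the latter. We have not been able to confirm this, and we claim no priority for the failure of an individual example. We know of no earlier general result in the direction of either (a) or (b). We do not decide whether $Z$ can be dropped in (b).

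In Section~\ref{sec:hurwitz} we shall obtain a forbidden sector for $Y$. Section~\ref{sec:sector} examines nonnegative polynomials with such a sector, and Section~\ref{sec:branches} describes the generating polynomial of $Y$ when $\sigma$ is large. Part (a) is proved in Section~\ref{sec:main} and part (b) in Section~\ref{sec:factor}. Section~\ref{sec:questions} records what remains open. Three objects appear throughout:
\begin{itemize}
\item the sector $|\arg z|<\pi/j$ and the reflection in its boundary;
\item the winding of a polynomial along the ray $\arg z=2\pi/j$;
\item the $k$ branches of $z^{1/k}$, of which at most two matter at any point.
\end{itemize}

\section{Rounded multiples and generalized Hurwitz matrices}\label{sec:hurwitz}

The case $j=1$ is Theorem~\ref{thm:GLP}, and the case $k=1$ is trivial. From now on $j,k\ge2$ are coprime, and
\[ \alpha=\pi/j,\qquad \omega=e^{2i\alpha}. \]
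We write the generating polynomials of $X$ and $Y$ as
\[ f(w)=\sum_m a_mw^m=w^{m_0}\prod_t(1-p_t+p_tw)\quad(0<p_t<1),\qquad
g(z)=\sum_y b_yz^y=\sum_m a_mz^{\lfloor jm/k\rfloor}. \]

\begin{definition}
A nonzero polynomial $q$ is \emph{nonnegative} if its coefficients are. We then write $\Var q$ for the variance of the law generated by $q/q(1)$. The class $\mathcal S$ consists of the nonnegative polynomials without zeros in $\{z\neq0:|\arg z|<\alpha\}$.
\end{definition}

Independent summands of $Y$ are, up to translations, bounded and integer-valued. So decompositions of $Y$ correspond to factorizations of $g$ into nonnegative polynomials.

\begin{example}
Let $j=3$ and write $f(w)=\sum_{l=0}^{k-1}w^lf_l(w^k)$. Then $g(z)=g_0(z^3)+zg_1(z^3)+z^2g_2(z^3)$, with the following parts:
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
&$g_0$&$g_1$&$g_2$\\ \hline
$k=4$&$f_0+f_1$&$f_2$&$f_3$\\
$k=5$&$f_0+f_1$&$f_2+f_3$&$f_4$\\ \hline
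\end{tabular}
\end{center}
The first row falls under Theorem~\ref{thm:main}(b), the second under Theorem~\ref{thm:main}(a).
\end{example}

In general, too, the parts of $g$ are sums of consecutive parts of $f$. The next proof is an instance of the product rule for fully interlacing matrices of Athanasiadis and Wagner \cite{AW}.

\begin{lemma}\label{lem:sector}
The polynomial $g$ and all its nonnegative divisors belong to $\mathcal S$.
\end{lemma}

\begin{proof}
For all integers $u,v$,
\[ b_{jv-u}=\sum_{m:\ \lceil jm/k\rceil=u}a_{kv-m}. \]
Hence $(b_{jv-u})_{u,v\in\mathbb Z}$ is the product of the $0$--$1$ matrix of the nondecreasing map $m\mapsto\lceil jm/k\rceil$ and the matrix $(a_{kv-m})_{m,v\in\mathbb Z}$. The minors of the first factor are $0$ or $1$. The second is a submatrix of the Toeplitz matrix of $f$. By the Cauchy--Binet formula the product is totally nonnegative.

Let $b_{y_0}$ be the first nonzero coefficient of $g$. Theorem~\ref{thm:HKK} applies with $M=j$ and $c_n=b_{y_0+n}$, that is, to the reverse of $g$. The sector is invariant under $z\mapsto1/z$.
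\end{proof}

\noindent{\bf Remark.} For $j=2$ the lemma puts all zeros of $g$ in the closed left half-plane. This recovers Theorem~\ref{thm:L} for every denominator $k$.

\section{Polynomials with a forbidden sector}\label{sec:sector}

The arguments of this section belong to a circle of ideas going back to Obrechkoff \cite{O}. Reflection and variance estimates like those of Lemmas~\ref{lem:reflect} and~\ref{lem:var} were used by Michelen and Sahasrabudhe \cite{MS1,MS2}. Lemma~\ref{lem:green} is a localized form of the averaged Obrechkoff inequality of Eremenko and Fryntov \cite{EF}. We prove the versions that we need.

\begin{lemma}\label{lem:reflect}
If $q\in\mathcal S$, $r>0$ and $0\le\theta\le\beta\le\alpha$, then $|q(re^{i(2\beta-\theta)})|\le|q(re^{i\theta})|$.
\end{lemma}

\begin{proof}
The rational function $q(e^{-2i\beta}z)/q(z)$ has no poles with $0\le\arg z<\beta$ and is bounded at $0$ and $\infty$. Its modulus is $1$ on the ray $\arg z=\beta$, because $q$ is real. Its modulus is at most $1$ on the positive axis, because $q$ is nonnegative. Apply the maximum principle.
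\end{proof}

\begin{lemma}\label{lem:var}
Let $q\in\mathcal S$.
\begin{itemize}
\item[(a)] The highest and lowest exponents of $q$ differ by at least $(2/j)\Var q$.
\item[(b)] The function $q(e^u)$ has at most $C\Var q$ zeros in the disc $|u|\le R$, where $C$ depends only on $j$ and $R$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reflect}, $|q(re^{i\theta})|$ is nonincreasing for $0\le\theta\le\alpha$. Therefore $F(x)=zq'(z)/q(z)$, where $z=x^{1/j}$, has nonnegative imaginary part in the upper half-plane. It is holomorphic and real on the positive axis. Nevanlinna's representation gives
\[ F'(x)=c_0+\int_{[0,\infty)}\frac{d\pi_0(y)}{(x+y)^2} \]
with $c_0\ge0$ and a positive measure $\pi_0$. So $F'(x)$ is nonincreasing and $x^2F'(x)$ is nondecreasing for $x>0$. Since $\frac{d^2}{ds^2}\log q(e^s)=jxF'(x)$ at $x=e^{js}$, we get
\[ e^{-j|s|}\Var q\le\frac{d^2}{ds^2}\log q(e^s)\le e^{j|s|}\Var q . \]
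Integrating the lower bound over $\mathbb R$ proves (a).

The entire function $\phi(u)=e^{-uF(1)}q(e^u)/q(1)$ satisfies $\phi(0)=1$ and $\phi'(0)=0$. By the upper bound,
\[ \log|\phi(u)|\le\log\phi(\Re u)\le\tfrac12|u|^2e^{j|u|}\Var q. \]
Jensen's formula in the disc $|u|\le2R$ proves (b).
\end{proof}

For $q\in\mathcal S$, $s\in\mathbb R$ and $0\le\theta\le\alpha$, put
\[ h_q(s,\theta)=-\log\left|\frac{q(\bar\omega z)}{q(z)}\right|=\log\left|\frac{q(e^{s+i\theta})}{q(e^{s+i(2\alpha-\theta)})}\right|,\qquad z=e^{s+i\theta}. \]
This function is superharmonic, vanishes for $\theta=\alpha$, and is nonnegative by Lemma~\ref{lem:reflect}. Moreover $h_{q_1q_2}=h_{q_1}+h_{q_2}$. So wherever $h_g$ is small, the functions of all the factors of $g$ are small \emph{in total}.

\begin{lemma}\label{lem:harnack}
There is a constant $C$, depending only on $j$, such that for all $q\in\mathcal S$ and $s_0\in\mathbb R$
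\[ \int_{s_0-1}^{s_0+1}\int_0^\alpha h_q(s,\theta)\,d\theta\,ds\le C\,h_q(s_0,\alpha/2). \]
\end{lemma}

\begin{proof}
The map $x=e^{j(s-s_0+i\theta)}$ sends the strip onto the upper half-plane, the point $(s_0,\alpha/2)$ to $i$, and the rectangle onto a fixed half-annulus $K$. A nonnegative superharmonic function in the half-plane is a positive superposition of Green functions, Poisson kernels and $\Im x$. It suffices to compare the integral over $K$ with the value at $i$ for each of these.

For $G(x,\xi)=\log\bigl(|x-\bar\xi|/|x-\xi|\bigr)$ we have
\[ G(x,\xi)\le\min\left\{\frac{2\Im\xi}{|x-\xi|},\ \frac{2\Im x\,\Im\xi}{|x-\xi|^2}\right\},\qquad G(i,\xi)\ge\frac{2\Im\xi}{|\xi+i|^2}. \]
Using the first upper bound for $|\xi|\le2e^j$ and the second otherwise, we obtain $\iint_KG(x,\xi)\le C\,G(i,\xi)$. The same two cases give $\iint_K\Im x/|x-y|^2\le C/(1+y^2)$ for real $y$. The function $\Im x$ is bounded on $K$.
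\end{proof}

\begin{lemma}\label{lem:green}
Let $q\in\mathcal S$, and suppose that $q(\omega e^s)\ne0$ on a compact interval. Let $\psi_q(s)$ be a continuous argument of $q(\omega e^s)$ there, and let $\chi$ be a smooth function supported in the interval. Then
\[ \alpha\int\chi\psi_q'\,ds=\int\chi(s)h_q(s,0)\,ds-2\pi\sum_\nu\chi(s_\nu)\delta_\nu-\iint\chi''(s)(\alpha-\theta)h_q\,d\theta\,ds, \]
where the sum is over the zeros $e^{s_\nu+i(\alpha+\delta_\nu)}$ of $q$ with $0<\delta_\nu<\alpha$, counted with multiplicity.
\end{lemma}

\begin{proof}
Apply Green's formula in the strip to $h_q$ and $\chi(s)(\alpha-\theta)$. Both vanish on $\theta=\alpha$. The Laplacian of $h_q$ has mass $-2\pi$ at each point $(s_\nu,\alpha-\delta_\nu)$. Hence
\[ -2\pi\sum_\nu\chi(s_\nu)\delta_\nu-\iint\chi''(\alpha-\theta)h_q=-\int\chi(s)\bigl(\alpha\,\partial_\theta h_q+h_q\bigr)(s,0)\,ds. \]
Since $\log|q(e^{s+i\theta})|$ is even in $\theta$, the Cauchy--Riemann equations give $\partial_\theta h_q(s,0)=-\psi_q'(s)$.
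\end{proof}

Roughly speaking, a polynomial in $\mathcal S$ can wind clockwise along the ray $\arg z=2\alpha$ only if its zeros keep away from the boundary of the forbidden sector.

\begin{example}
Let $j=3$ and $q(z)=1+z^2$. As $r$ runs over $(0,\infty)$, the argument of $q(\omega r)$ changes by $-2\pi/3$. The zero $z=i$ has $\delta=\pi/6$, and $\int h_q(s,0)\,ds=\pi^2/9$. As $\chi\to1$, Lemma~\ref{lem:green} becomes $-2\pi^2/9=\pi^2/9-\pi^2/3$.
\end{example}

\section{Dominant branches}\label{sec:branches}

Averaging over the $k$th roots of $z$ gives
\begin{equation}\label{eq:branches}
g(z)=\sum_{v^k=z}f(v^j)A(v),\qquad A(v)=\frac1k\sum_{l=0}^{k-1}v^{-l}=\frac{1-v^{-k}}{k(1-v^{-1})} .
\end{equation}
Indeed, the average of $v^{jm-l}$ vanishes unless $l$ is the remainder of $jm$ modulo $k$. Because $j$ and $k$ are coprime, the numbers $v^j$ in \eqref{eq:branches} run through all the $k$th roots of $z^j$. The function $A$ vanishes only at the $k$th roots of unity other than $1$.

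For $\rho>0$, let $\bar m(\rho)$ and $V(\rho)$ be the mean and variance of the law generated by $f(\rho w)/f(\rho)$. This law is Poisson binomial, with parameters $\tilde p_t=p_t\rho/(1-p_t+p_t\rho)$. Comparing the terms $\tilde p_t(1-\tilde p_t)$ one by one, we find
\begin{equation}\label{eq:V}
V(1)=\sigma^2,\qquad |\log V(\rho)-\log V(\rho')|\le|\log\rho-\log\rho'| .
\end{equation}
The identity $|1-\tilde p+\tilde pe^{i\varphi}|^2=1-2\tilde p(1-\tilde p)(1-\cos\varphi)$ yields
\begin{equation}\label{eq:dom}
|f(\rho e^{i\varphi'})|\le|f(\rho e^{i\varphi})|\,e^{-V(\rho)(\cos\varphi-\cos\varphi')},\qquad0\le\varphi\le\varphi'\le\pi .
\end{equation}

Let $\kappa\in\{1,\ldots,j-1\}$ be the inverse of $k$ modulo $j$. For $|\arg z|<\alpha$ and the principal root $v=z^{1/k}$, put
\[ T_\pm(z)=\frac{A(\omega^{\pm\kappa}v)}{A(v)}=\frac{1-\omega^{\mp1}/z}{1-\omega^{\mp\kappa}/v}\cdot\frac1{kA(v)} . \]

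\begin{lemma}\label{lem:limit}
The following statements hold uniformly in $X$.
\begin{itemize}
\item[(a)] As $\sigma\to\infty$, we have $g(\omega^{\pm1}z)/g(z)\to T_\pm(z)$ locally uniformly in the sector $|\arg z|<\alpha$.
\item[(b)] The modulus $|T_\pm(z)|$ tends to $1$ as $z\to0$ or $z\to\infty$ in the sector. As $r$ runs over $(0,\infty)$, the argument of $T_+(r)$ changes by $-2\alpha(\kappa-1)$.
\item[(c)] Every zero $e^{s+i(\alpha+\delta)}$ of $g$ with $|s|\le L$ and $0\le\delta\le\alpha$ satisfies $\delta\le C_L/\sigma^2$, where $C_L$ depends only on $j,k,L$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|\arg z|<\alpha$, the principal root gives the unique point $v^j$ closest to the positive axis, and $A(v)\ne0$. By \eqref{eq:V} and \eqref{eq:dom}, its term dominates \eqref{eq:branches}. The $k$th roots of $\omega^{\pm1}z$ are obtained from those of $z$ by multiplication by $\omega^{\pm\kappa}$, which does not alter $v^j$. This proves (a).

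The limits in (b) follow from the formula for $T_\pm$. For $0<\beta<2\pi$, the argument of $1-e^{-i\beta}/r$ moves from $\pi-\beta$ to $0$ as $r$ increases. Take $\beta=2\alpha$ in the numerator and $\beta=2\alpha\kappa$ in the denominator, and note that $A(v)>0$ for $v>0$.

In (c), one point $v^j$ has $|\arg v^j|=(\pi-j\delta)/k$, and all the others have $|\arg v^j|\ge(\pi+j\delta)/k$. The cosines of these two angles differ by $2\sin(\pi/k)\sin(j\delta/k)$, which is at least a constant times $\delta$. The compact region in question does not contain $z=1$, so all $|A(v)|$ are bounded above and below on it. By \eqref{eq:dom}, the first term of \eqref{eq:branches} exceeds the sum of the others once $\sigma^2\delta$ is large.
\end{proof}

So $g$ winds clockwise when $\kappa\ge2$, although its zeros stay very close to the boundary of the forbidden sector. By Lemma~\ref{lem:green}, this requires the cooperation of many zeros. The point of the next section is that winding comes in whole units, so these zeros cannot be shared out among small factors.

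\section{Main result: the obstruction}\label{sec:main}

\noindent{\bf Proof of Theorem~\ref{thm:main}(a).}
Here $\kappa\ge2$. Let $g=q_1\cdots q_N$ with nonnegative $q_t$. All $q_t$ lie in $\mathcal S$ by Lemma~\ref{lem:sector}. Write $h_t,\psi_t$ for $h_{q_t},\psi_{q_t}$. The letter $C$ denotes constants depending only on $j$, and $\varepsilon>0$ will be chosen small in terms of $j$.

For $L>0$ let $J=[-L-1,-L]\cup[L,L+1]$. Let $\chi$ be a smooth function equal to $1$ on $[-L,L]$, supported in $[-L-1,L+1]$, and monotone on each interval of $J$, with $|\chi'|+|\chi''|\le C$. By Lemma~\ref{lem:limit} we may choose first $L$ and then $\sigma_0$ so that, for $\sigma\ge\sigma_0$, we have $g(\omega e^s)\ne0$ for $|s|\le L+1$ and
\begin{equation}\label{eq:choice}
h_g(s,0)\le\varepsilon\ \ (s\in J),\qquad h_g(\pm L,\alpha/2)\le\varepsilon,\qquad\int\chi\psi_g'=-\int\chi'\psi_g\le-2\alpha+\varepsilon .
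\end{equation}
Define
\[ \mathcal E_t=\int_Jh_t(s,0)\,ds+\int_J\int_0^\alpha h_t(s,\theta)\,d\theta\,ds\ \ge0. \]
By additivity, \eqref{eq:choice} and Lemma~\ref{lem:harnack} applied to $g$,
\begin{equation}\label{eq:total}
\sum_t\mathcal E_t\le C\varepsilon .
\end{equation}
This bound does not depend on the number of factors.

We first show that the winding of each factor is close to a multiple of $2\alpha$. The ratio $q_t(\omega e^s)/q_t(e^s)$ is a convex combination $\sum_{l=0}^{j-1}\lambda_l\omega^l$, and its modulus is $e^{-h_t(s,0)}$. Therefore
\[ 2h_t(s,0)\ge1-\Bigl|\sum_l\lambda_l\omega^l\Bigr|^2\ge(1-\cos2\alpha)\sum_{l\ne l'}\lambda_l\lambda_{l'}\ge(1-\cos2\alpha)\bigl(1-\max_l\lambda_l\bigr). \]
For $s\in J$ it follows that $\psi_t(s)$ is within $Ch_t(s,0)\le C\varepsilon$ of a multiple of $2\alpha$. If $\varepsilon$ is small, continuity forces this multiple to be constant on each interval of $J$. The integrals of $\chi'$ over these intervals are $\pm1$. Hence there are integers $n_t$ with
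\begin{equation}\label{eq:quant}
\Bigl|\int\chi\psi_t'-2\alpha n_t\Bigr|\le C\mathcal E_t .
\end{equation}

Next we bound $n_t$ from below. The zeros of $q_t$ are zeros of $g$. By Lemma~\ref{lem:limit}(c), those which contribute to the sum in Lemma~\ref{lem:green} have $\delta_\nu=O(\sigma^{-2})$. By Lemma~\ref{lem:var}(b), their number is $O(\Var q_t)$. Both implied constants depend only on $j,k,L$. Dropping the nonnegative first term in Lemma~\ref{lem:green}, and using \eqref{eq:total} and \eqref{eq:quant}, we obtain
\[ 2\alpha^2n_t\ge-C\varepsilon-C'\,\frac{\Var q_t}{\sigma^2},\qquad C'=C'(j,k,L). \]

Let $C\varepsilon<\alpha^2$ and put $c=\alpha^2/C'$. Suppose that $\Var q_t<c\sigma^2$ for all $t$. Then $n_t>-1$, so $n_t\ge0$, for all $t$. Summing \eqref{eq:quant} and using \eqref{eq:total} gives $\int\chi\psi_g'\ge-C\varepsilon$. For small $\varepsilon$ this contradicts \eqref{eq:choice}.

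So $\Var q_t\ge c\sigma^2$ for some $t$. The bound on the range of $Y_t$ follows from Lemma~\ref{lem:var}(a).\hfill$\square$

\begin{corollary}
For a given $j$, Conjecture~\ref{conj} holds for all $k>j$ if and only if $j\le2$.
\end{corollary}

\begin{proof}
For $j\le2$ use Theorem~\ref{thm:GLP} and the remark after Lemma~\ref{lem:sector}. For $j\ge3$ take $k=2j-1$ in Theorem~\ref{thm:main}(a).
\end{proof}

\section{Factorization when $k\equiv1\pmod j$}\label{sec:factor}

Now let $k\equiv1\pmod j$, so that $k>j$ and $k\ge3$. We shall group the zeros of $g$ in an annulus into nonnegative factors of degree $j$, remove most of these factors, and show that the quotient is still nonnegative.

Put $x=z^j$. Given a determination of $\log x$, write
\[ z=\eta x^{1/j},\quad\eta^j=1,\qquad v=\eta x^{1/(jk)}. \]
Then $v^j=x^{1/k}$, and $v^k=z$ because $\eta^k=\eta$. For $1\le l\le j$ and $|\Im\log x|<2\pi$, define
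\[ E_l(x)=\frac1j\int_{1/k}^1\frac{x^{-\beta l/j}\log x}{1-x^{-\beta}}\,d\beta,\qquad K_l(x,y)=\frac{x^{1-l/j}y^{l/j}}{x+y}. \]
These functions $E_l$ are holomorphic in $\log x$. The next lemma is the source of all the positivity in this section.

\begin{lemma}\label{lem:amp}
We have $kA(v)=\exp\sum_{l=1}^j\eta^{-l}E_l(x)$. For $1\le l<j$, the function $E_l$ is bounded in $|\arg x|\le\pi$, and for $|\arg x|<\pi$
\[ E_l(x)=\int_0^\infty K_l(x,y)\tau_l(y)\frac{dy}y,\qquad\text{where}\quad\tau_l(y)=\frac1\pi\Im\bigl[e^{il\alpha}E_l(ye^{i\pi})\bigr]>0 . \]
\end{lemma}

\begin{proof}
Let $x>1$ and $u=\eta^{-1}x^{-\beta/j}$. Then
\[ \log kA(v)=\log\frac{1-1/z}{1-1/v}=\frac{\log x}j\int_{1/k}^1\frac{u+u^2+\cdots+u^j}{1-u^j}\,d\beta . \]
The first claim follows by analytic continuation.

Let $\gamma=l/j<1$. The function $E_l$ is $O(|x|^{-\gamma/k})$ at $\infty$ and $O(|x|^{(1-\gamma)/k})$ at $0$. Cauchy's formula for $x^{\gamma-1}E_l(x)$ in the plane slit along the negative axis gives the integral representation.

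It remains to prove that $\tau_l>0$. The substitution $u=x^{-\beta}$ gives $jE_l(x)=\int_{x^{-1}}^{x^{-1/k}}u^{\gamma-1}(1-u)^{-1}du$. The form $e^{i\pi\gamma}u^{\gamma-1}(1-u)^{-1}du$ is real on the ray $\arg u=-\pi$. Hence $\pi j\,\tau_l(y)=\Gamma(y^{-1/k})$, where
\[ \Gamma(t)=\Im\int_0^{te^{-i\varphi}}\frac{e^{i\pi\gamma}u^{\gamma-1}}{1-u}\,du,\qquad\varphi=\frac\pi k . \]
We have $\Gamma(0)=0$. Rotating the contour to $\arg u=-\pi$ shows that $\Gamma(\infty)=0$. Finally, $t\Gamma'(t)$ is the imaginary part of $e^{i\pi\gamma}u^\gamma/(1-u)$ at $u=te^{-i\varphi}$. The argument of this number decreases from $\gamma(\pi-\varphi)\in(0,\pi)$ to $(\gamma-1)(\pi-\varphi)\in(-\pi,0)$. So $\Gamma$ first increases and then decreases, and it is positive on $(0,\infty)$.
\end{proof}

The spacing of the zeros of $g$ is governed by the phase
\[ \Phi(\ell)=\frac1{2i}\Bigl(\log f(e^{(\ell+i\pi)/k})-\log f(e^{(\ell-i\pi)/k})\Bigr), \]
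which is holomorphic for $|\Im\ell|<1$. For real $\ell$ and $\rho=e^{\ell/k}$,
\begin{equation}\label{eq:Phi}
\Phi'(\ell)=\frac1k\sum_t\frac{\tilde p_t(1-\tilde p_t)\sin(\pi/k)}{|1-\tilde p_t+\tilde p_te^{i\pi/k}|^2}\asymp V(\rho),
\end{equation}
with constants depending only on $k$. One more differentiation gives $\Phi''(\ell)=O(V(|e^{\ell/k}|))$ for $|\Im\ell|\le1/2$. Let $d\mu(y)=\pi^{-1}d\Phi(\log y)$, a finite positive measure on $(0,\infty)$. Cauchy's formula in the slit plane, applied to the derivative of $\log f(x^{1/k})-(m_0/k)\log x$, gives
\begin{equation}\label{eq:mu}
\log f(x^{1/k})=\text{const}+\frac{m_0}k\log x+\int\log\Bigl(1+\frac xy\Bigr)d\mu(y),\qquad\int\frac{xy\,d\mu(y)}{(x+y)^2}=\frac{V(x^{1/k})}{k^2}\quad(x>0).
\end{equation}
The first identity holds for $|\arg x|<\pi$, and its real part also holds on the negative axis.

Fix an interval $I=[1/\Lambda,\Lambda]$ with $\Lambda>1$, and an integer $M\ge2$. From now on $\sigma$ is large, and constants may depend on $j,k,\Lambda,M$ but not on $X$. Let $r_m$ be the points of $I$ with $\Phi(\log r_m)=\pi(m+\frac12)$, $m\in\mathbb Z$. There are $O(\sigma^2)$ of them.

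\begin{lemma}\label{lem:groups}
The polynomial $g$ is divisible by a product, with one factor for each $r_m$, of real polynomials
\[ q_m(z)=z^j+\sum_{l=1}^{j-1}\left(\frac{\pi\,r_m^{l/j}\,\tau_l(r_m)}{\Phi'(\log r_m)}+O(\sigma^{-4})\right)z^{j-l}+r_m+O(\sigma^{-2}). \]
The zeros of $q_m$ are within $O(\sigma^{-2})$ of those of $z^j+r_m$, and its coefficients are positive.
\end{lemma}

\begin{proof}
Let $\zeta^j=-1$ and $z=\zeta e^{\ell/j}$, with $\Re\ell$ bounded and $|\Im\ell|\le1/2$. The determinations $\log x=\ell\pm i\pi$, for which $\eta=\zeta e^{\mp i\alpha}$, give two roots $v_\pm$. By \eqref{eq:dom}, all other terms of \eqref{eq:branches} are exponentially smaller than these two. By Lemma~\ref{lem:amp},
\[ g(z)=f(v_-^j)A(v_-)\Bigl(1+e^{2i(\Phi(\ell)+\lambda_\zeta(\ell))}+O(e^{-c\sigma^2})\Bigr). \]
Here $\lambda_\zeta$ is holomorphic and independent of $X$, and for real $\ell$
\[ \lambda_\zeta(\ell)=\Im E_j(e^{\ell+i\pi})+\pi\sum_{l=1}^{j-1}\zeta^{-l}\tau_l(e^\ell). \]

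Write $r=r_m$, and evaluate $\lambda_\zeta$ and $\Phi'\asymp\sigma^2$ at $\log r$. Put $\ell^*=\log r-\lambda_\zeta/\Phi'$. For $\ell-\log r=O(\sigma^{-2})$, the exponent $\Phi(\ell)+\lambda_\zeta(\ell)$ equals $\pi(m+\frac12)+\Phi'\cdot(\ell-\ell^*)+O(\sigma^{-2})$. By Rouch\'e's theorem, there is exactly one zero in the disc $|\ell-\ell^*|<C\sigma^{-4}$ for a suitable $C$. It corresponds to
\[ z_{m,\zeta}=\zeta r^{1/j}\Bigl(1-\frac{\lambda_\zeta}{j\Phi'}+O(\sigma^{-4})\Bigr). \]
Different pairs $(m,\zeta)$ give different zeros, since $\zeta$ determines the ray and $m$ the approximate value of the exponent. By uniqueness, $z_{m,\bar\zeta}=\bar z_{m,\zeta}$.

Put $q_m(z)=\prod_\zeta(z-z_{m,\zeta})$. Coefficientwise,
\[ q_m(z)=z^j+r+\sum_\zeta\frac{\lambda_\zeta}{j\Phi'}\sum_{l=1}^j(\zeta r^{1/j})^lz^{j-l}+O(\sigma^{-4}). \]
For $1\le l<j$ we have $\sum_\zeta\lambda_\zeta\zeta^l=\pi j\,\tau_l(r)$, which gives the stated formula. Positivity follows because $\tau_l$ is bounded below on $I$.
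\end{proof}

Let $S$ be the set of those indices $m$ which are not divisible by $M$, and put
\[ \vartheta=1-\frac1M,\qquad Q=\prod_{m\in S}q_m,\qquad d=\deg Q,\qquad P(z)=\frac{g(z)}{Q(z)}=\sum_nP_nz^n. \]
In any subinterval of $I$, the number of points $r_m$ with $m\in S$ differs by $O(1)$ from $\vartheta$ times its $\mu$-measure. Summation by parts gives
\begin{equation}\label{eq:disc}
\sum_{m\in S}F(r_m)=\vartheta\int_IF\,d\mu+O\bigl(\sup|F|+\operatorname{Lip}F\bigr)
\end{equation}
for Lipschitz functions $F$ on $I$. Let $\nu=(1-\vartheta\mathbf 1_I)\mu$, so that $\mu/M\le\nu\le\mu$, and define
\[ \Psi(x)=\log f(x^{1/k})-\vartheta\int_I\log(x+y)\,d\mu(y)=\text{const}+\frac{m_0}k\log x+\int\log\Bigl(1+\frac xy\Bigr)d\nu(y). \]
The function $n(x)=jx\Psi'(x)$ is continuous and increasing for $x>0$.

We treat the central coefficients of $P$ by the saddle point method, a standard way of proving positivity (compare \cite{BE}), and the others by comparison with $g$.

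\begin{lemma}\label{lem:central}
If $n(\sigma^{-3})\le n\le n(\sigma^3)$, then $P_n>0$.
\end{lemma}

\begin{proof}
Choose $x_0\in[\sigma^{-3},\sigma^3]$ with $n(x_0)=n$. Put
\[ V=V(x_0^{1/k}),\qquad W=\int\frac{x_0y}{(x_0+y)^2}\,d\nu(y). \]
By \eqref{eq:V} and \eqref{eq:mu}, $V\ge\sigma$ and $V/(k^2M)\le W\le V/k^2$. Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
P_n=\frac1{2\pi}\int_{-\pi}^\pi\frac1j\sum_{\eta^j=1}\eta^{-n}P(\eta x^{1/j})\,x^{-n/j}\,d\theta,\qquad x=x_0e^{i\theta}.
\end{equation}
The function $\Delta(\theta)=\Psi(x_0e^{i\theta})-\Psi(x_0)-in\theta/j$ satisfies
\begin{equation}\label{eq:saddle}
\Re\Delta\le-W(1-\cos\theta)\quad(|\theta|\le\pi),\qquad\Delta=-\tfrac12W\theta^2+O(W|\theta|^3)\quad(|\theta|\le\pi/2),
\end{equation}
as one sees by integrating the corresponding estimates for $\log(x+y)$ against $\nu$.

\smallskip
\emph{The arc $|\theta|\le\pi/2$.} Let $\mathcal D$ be the disc $|\log(x/x_0)|\le\pi/2$. There $q_m(z)/(x+r_m)=1+O(\sigma^{-2})$. Taking principal logarithms and expanding in $\eta$, write
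\[ \sum_{m\in S}\log\frac{q_m(\eta x^{1/j})}{x+r_m}=\sum_{l=1}^j\eta^{-l}D_l(x). \]
The $D_l$ are real for $x>0$, and $D_j=O(1)$.

For $l<j$, Lemma~\ref{lem:groups} shows that the $m$th term contributes
\[ \frac{\pi\tau_l(r_m)K_l(x,r_m)}{\Phi'(\log r_m)}+O(\sigma^{-4}|K_l(x,1)|) \]
to $D_l$. To justify the form of the error, note that it is $O(\sigma^{-4})$ and holomorphic in $z$ in fixed neighbourhoods of $0$ and $\infty$. Its $\eta^{-l}$ component therefore has an extra factor $|z|^{j-l}$ near $0$ and $|z|^{-l}$ near $\infty$.

By \eqref{eq:disc} and Lemma~\ref{lem:amp}, the functions $u_l=E_l-D_l$ satisfy
\[ u_l(x)=\int_0^\infty K_l(x,y)\tau_l(y)\bigl(1-\vartheta\mathbf 1_I(y)\bigr)\frac{dy}y+O\bigl(\sigma^{-2}|K_l(x,1)|\bigr),\qquad1\le l<j. \]
At $x_0$ the integral is at least $cK_l(x_0,1)$, so it dominates the error. Also $|K_l(x,y)|\le CK_l(x_0,y)$ on $\mathcal D$. Consequently
\begin{equation}\label{eq:u}
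c\sigma^{-3}\le u_l(x_0)\le C,\qquad|u_l(x)|\le Cu_l(x_0)\quad(x\in\mathcal D).
\end{equation}

On $\mathcal D$, one term of \eqref{eq:branches} dominates, with relative error $O(\sigma^Ce^{-cV})$. Hence
\[ P(\eta x^{1/j})=e^{\Psi(x)}U(x)\Bigl(\exp\sum_{l<j}\eta^{-l}u_l(x)+O(e^{-c\sigma})\Bigr), \]
where
\[ U(x)=\frac1k\exp\Bigl(E_j(x)-D_j(x)+\vartheta\int_I\log(x+y)\,d\mu(y)-\sum_{m\in S}\log(x+r_m)\Bigr). \]
We have $e^{jE_j(x)}=(1-x^{-1})/(1-x^{-1/k})$. Apply \eqref{eq:disc} to $\log\frac{x+y}{x+1}$ and to the constant $1$. This shows that $U(x_0)\ge\sigma^{-C}$ and $|U(x)|\le CU(x_0)$ on $\mathcal D$.

The average over $\eta$ in \eqref{eq:cauchy} turns the exponential into
\[ B(x)=\sum\ \prod_{l<j}\frac{u_l(x)^{n_l}}{n_l!}, \]
summed over all $n_l\ge0$ with $\sum_lln_l\equiv-n\pmod j$. By \eqref{eq:u}, $B(x_0)\ge c\sigma^{-3}$. Any $j$ residues modulo $j$ contain a nonempty subfamily with sum zero. So every multi-index in this sum dominates another one with $\sum_ln_l<j$. It follows that $|B(x)|$ is at most $\exp\sum_l|u_l(x)|$ times the sum of the absolute values of the terms with $\sum_ln_l<j$. By \eqref{eq:u} again, $|B(x)|\le CB(x_0)$ on $\mathcal D$.

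Schwarz's lemma now gives $(UB)(x_0e^{i\theta})=(UB)(x_0)(1+O(|\theta|))$. By \eqref{eq:saddle}, the arc contributes
\begin{equation}\label{eq:mainarc}
e^{\Psi(x_0)}x_0^{-n/j}\,\frac{U(x_0)B(x_0)}{\sqrt{2\pi W}}\,(1+o(1))
\end{equation}
to \eqref{eq:cauchy}, uniformly in $n$.

\smallskip
\emph{The arcs $\pi/2\le|\theta|\le\pi$.} These arcs may pass through zeros of $Q$, so we average. Fix a small $\delta>0$. Let $\langle\cdot\rangle$ denote the mean over the curve $z'=z\exp(\delta e^{it}/j)$, $0\le t\le2\pi$, and put $x'=(z')^j$. Since $P$ is a polynomial, subharmonicity gives
\[ \log|P(z)|\le\langle\log|g|\rangle-\langle\log|Q|\rangle. \]
By \eqref{eq:branches} and \eqref{eq:dom}, $|g(z')|\le\sigma^C|f((x')^{1/k})|$, with the principal root.

The mean of $\log|u'-u|$ over a circle $|u'-u_0|=\delta$ is $\log\max(\delta,|u-u_0|)$. Hence, on a fixed annulus containing the zeros of $Q$, the function $\xi\mapsto\langle\log|z'-\xi|\rangle$ is $O(\log\sigma)$ and has Lipschitz constant $O_\delta(1)$. We may therefore replace each $z_{m,\zeta}$ by $\zeta r_m^{1/j}$, at a total cost $O_\delta(1)$, and then apply \eqref{eq:disc}. The result is
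\[ \log|P(z)|\le\langle\Re\Psi(x')\rangle+O_\delta(\log\sigma). \]

For $y>0$, the difference $\langle\log|x'+y|\rangle-\log|x+y|$ equals $\log^+\bigl(\delta/|\log(-y/x)|\bigr)$. By \eqref{eq:V} and \eqref{eq:Phi}, the density of $\nu$ with respect to $\log y$ is $O(V)$ near $x_0$. Thus
\[ \langle\Re\Psi(x')\rangle\le\Re\Psi(x)+C\delta V. \]
Choose $\delta$ so that $C\delta V\le W/2$. By \eqref{eq:saddle}, these arcs contribute at most $e^{\Psi(x_0)}x_0^{-n/j}\sigma^Ce^{-W/2}$. Since $W\ge c\sigma$, this is negligible compared with \eqref{eq:mainarc}.
\end{proof}

\begin{lemma}\label{lem:tails}
If $n>n(\sigma^3)$ or $n<n(\sigma^{-3})$, then $P_n\ge0$.
\end{lemma}

\begin{proof}
Put $\rho=\frac12\sigma^{3/k}$; we may assume $\rho\ge2$. By \eqref{eq:V}, both $\bar m(2\rho)-\bar m(\rho)$ and $\bar m(1/\rho)-\bar m(1/(2\rho))$ are at least $c\sigma$. A Poisson binomial law is log-concave, and by Darroch's theorem \cite{D} its modes are within $1$ of its mean. Therefore
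\begin{equation}\label{eq:decay}
a_{m+1}\le a_m/\rho\quad\text{for }m\ge\bar m(\rho)+1,\qquad a_{m-1}\le a_m/\rho\quad\text{for }m\le\bar m(1/\rho)-1 .
\end{equation}
The coefficient $b_y$ is the sum of $a_m$ over the nonempty block $\lceil ky/j\rceil\le m<\lceil k(y+1)/j\rceil$. When $y$ changes by $t\ge1$, each end of the block moves by at least $\lfloor kt/j\rfloor$.

Let $n>n(\sigma^3)$ and $y=n+d$. Since $j\vartheta\mu(I)=d+O(1)$, we have $ky/j\ge\bar m(2\rho)-O(1)\ge\bar m(\rho)+1$. By \eqref{eq:decay},
\[ b_{y+t}\le2\rho^{-\lfloor kt/j\rfloor}b_y\qquad(t\ge1). \]
The norm $\|\sum_{t\ge0}c_tz^{-t}\|=\sum_t|c_t|\rho^{-\lfloor kt/j\rfloor}$ is submultiplicative. By Lemma~\ref{lem:groups},
\[ \sum_{m\in S}\|z^{-j}q_m-1\|=O\bigl(\sigma^2(\sigma^{-2}\rho^{-1}+\rho^{-k})\bigr)=o(1). \]
Hence $z^d/Q(z)=1+\sum_{t\ge1}c_tz^{-t}$ with $\sum_{t\ge1}|c_t|\rho^{-\lfloor kt/j\rfloor}\le\frac12$. It follows that $P_n=b_y+\sum_{t\ge1}c_tb_{y+t}\ge0$.

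Let $n<n(\sigma^{-3})$. Then $k(n+1)/j\le\bar m(1/(2\rho))+O(1)\le\bar m(1/\rho)-1$, so $b_{n-t}\le2\rho^{-\lfloor kt/j\rfloor}b_n$ for $t\ge1$. The same estimate for $q_m/q_m(0)$, now in powers of $z$, gives $Q(0)/Q(z)=1+\sum_{t\ge1}c_t'z^t$ with $\sum_{t\ge1}|c_t'|\rho^{-\lfloor kt/j\rfloor}\le\frac12$. Thus $Q(0)P_n=b_n+\sum_{t\ge1}c'_tb_{n-t}\ge0$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}(b).}
By Lemmas~\ref{lem:groups}, \ref{lem:central} and~\ref{lem:tails}, $g=P\prod_{m\in S}q_m$ is a factorization into nonnegative polynomials, and $\deg q_m=j$. Let $Z$ have the law generated by $P/P(1)$.

Since $|Y-jX/k|<1$, formula \eqref{eq:mu} gives
\[ \Var Y=\frac{j^2\sigma^2}{k^2}+O(\sigma)=j^2\int\frac{y\,d\mu(y)}{(1+y)^2}+O(\sigma). \]
By Lemma~\ref{lem:groups}, $\Var q_m=j^2r_m/(1+r_m)^2+O(\sigma^{-2})$. Subtracting these variances with the help of \eqref{eq:disc}, we get
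\[ \Var Z=j^2\int\frac{y\,d\nu(y)}{(1+y)^2}+O(\sigma). \]
The part of this expression coming from $I$ is at most $\sigma^2/M$. By \eqref{eq:V} and \eqref{eq:Phi}, $d\mu(y)\le C_0\sigma^2\max(y,1/y)^{1/k}dy/y$ with $C_0=C_0(k)$. So the rest of the integral contributes at most $C_1\sigma^2\Lambda^{-2/3}$, where $C_1$ depends only on $j,k$. Choose first $M$ and $\Lambda$, and then $\sigma_0$, large enough.\hfill$\square$

\section{Is the remainder necessary?}\label{sec:questions}

Theorem~\ref{thm:main} completely answers the question of when a rounded multiple splits into asymptotically negligible pieces.

\begin{corollary}
Let $j,k$ be coprime, and let $X_n$ be any sequence of Poisson binomial variables with $\Var X_n\to\infty$. The variables $\lfloor jX_n/k\rfloor$ can be decomposed into independent summands whose largest variance is $o(\Var X_n)$ if and only if $k\equiv1\pmod j$.
\end{corollary}

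For $j\ge3$ and $k\equiv1\pmod j$, one may still ask whether Conjecture~\ref{conj} holds exactly, with no remainder $Z$ and no assumption on the variance. We have not proved this, even for $\lfloor3X/4\rfloor$. Lemma~\ref{lem:groups} supplies the required factors where the tilted variance $V(\rho)$ is large. It says nothing where $V(\rho)$ is bounded, since more than two terms of \eqref{eq:branches} can matter there. By Theorem~\ref{thm:main}(a), these are the only fractions for which the question remains.

\end{document}
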